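\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Chiral symmetry and the orbital angular momentum of baryons, hybrids, and multiquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glozman and Nefediev showed that a $q\bar q$ state from a given chiral representation is in general a fixed superposition of two partial waves. We treat any number of light quarks, any gluonic content, and reducible multiplets of any finite size. We prove that a finite multiplet of $SU(2)_L\times SU(2)_R$ whose members have definite orbital angular momenta $L$ cannot contain a Fock component with three or more quarks and antiquarks. Hence a chirally symmetric Hamiltonian which conserves $\vec L^2$ has no baryon level of finite degeneracy. A $q\bar q$ pair recoiling against glue is allowed only in chiral singlets. For a pure $q\bar q$ pair all solutions are found. With $U(1)_A$ included, they are a 15--plet and a singlet for each $J\geq1$. At fixed $J$ the conflict for three or more quarks persists for approximate symmetries, provided the angular distribution of the quarks stays bounded.
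\end{abstract}

\maketitle

Many highly excited light hadrons come in nearly degenerate pairs of opposite parity and cluster around common energies \cite{Bugg,Crede}. This pattern has two competing readings. One is an effective restoration of chiral symmetry, which arranges the states into multiplets of $SU(2)_L\times SU(2)_R$ \cite{CG,Rev}. The other is a string spectrum, $M^2\sim n+L$, from which the quark spins decouple \cite{SV}. Classification by $L$ also remains standard for baryons \cite{Crede}. On the lattice, removal of the lowest Dirac modes produces chiral multiplets which merge into larger ones \cite{DGL}, identified as multiplets of $SU(4)$ \cite{SU4}.

Glozman and Nefediev \cite{GN} related the chiral and the $\{{}^{2S+1}L_J\}$ bases of a $q\bar q$ pair by a unitary transformation. They found that a natural--parity meson with $J>0$ from a given chiral representation mixes $L=J-1$ and $L=J+1$. The transformation was later carried over to the front form \cite{GR} and used to extract the partial waves of $\rho$ mesons on the lattice \cite{GLL}. A semiclassical argument that the two readings conflict for mesons was given in Ref.~\cite{SV}.

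Less is known beyond two bodies. The action of the axial charge on three--quark wave functions was studied in Refs.~\cite{NRS,Bic}. The latter work noted, within a Coulomb--gauge model, that a spin--orbit term is needed to make the centrifugal barrier chirally invariant. Axial charges of chiral doublets were compared with the $SU(6)\times O(3)$ values in Ref.~\cite{GN2}. We are not aware of a model--independent result for baryons, hybrids, or multiquarks.

The two--body argument does not settle these cases, for two reasons. First, a many--body wave function is not fixed by its chiral representation. It contains several free functions of the angles between the momenta, which one could try to tune so that a single $L$ survives. Second, if several chiral representations are degenerate, as in the observed clusters, they might be recombined into states of definite $L$. In this note we ask whether either freedom can reconcile a good quantum number $L$ with chiral symmetry.

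We work in the hadron rest frame. A Fock sector contains $N$ massless $u,d$ quarks and antiquarks, with momenta $\vec p_i$ and canonical spins $\vec s_i=\vec\sigma_i/2$. It may also contain any flavourless bosonic degrees of freedom, such as gluons or string modes, which we call glue. The glue either carries no momentum, so that $\sum_i\vec p_i=0$, or it recoils against the quarks, whose momenta are then independent variables. The orbital angular momentum includes that of the glue,
\begin{equation}
\vec L=\vec J-\vec S,\qquad \vec S=\sum_i\vec s_i .
\end{equation}
Let $\vec n_i=\vec p_i/p_i$ for a quark and $\vec n_i=-\vec p_i/p_i$ for an antiquark, so that $h_i=\vec\sigma_i\cdot\vec n_i$ is the chirality. With the antiquark doublet written to transform like the quark one, the chiral generators are (see, for example, Ref.~\cite{Bic})
\begin{equation}
Q^a=\frac12\sum_i\tau_i^a,\qquad Q_5^a=\frac12\sum_i\tau_i^a h_i .
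\label{Q}
\end{equation}

By an {\it $L$--multiplet} we mean a finite--dimensional space of normalisable states which is invariant under $\vec J$, $Q^a$, $Q_5^a$, and $\vec L^2$. Any finite collection of chiral multiplets that has a basis of states with definite $L$ is an $L$--multiplet, even if $L$ differs from one member to another. So is any finitely degenerate level of a Hamiltonian which commutes with these operators. The states may be superpositions of different Fock sectors. We prove the following statements, summarised in Table~\ref{t1}.

(i) {\it An $L$--multiplet has no component in any sector with $N\geq3$.}

(ii) {\it Its component with a $q\bar q$ pair and recoiling glue consists of chiral singlets.}

(iii) {\it Its pure $q\bar q$ component is a direct sum of the $q\bar q$ multiplets listed in Table~\ref{t1}.}

\begin{table}[t]
\caption{Irreducible $L$--multiplets. The labels $a,b$ are those of Ref.~\cite{GN}. The singlets $(0,0)_\pm$ have parity $\pm(-1)^J$.}
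\begin{ruledtabular}
\begin{tabular}{lll}
Sector&Chiral content&$L$\\
\hline
$q\bar q$, $J=0$&$(\frac12,\frac12)_a$ or $(\frac12,\frac12)_b$&$0,1$\\[1mm]
$q\bar q$, $J\geq1$&${\bf 10}=(0,1)\oplus(1,0)\oplus(\frac12,\frac12)_b$&$J,J\pm1$\\[1mm]
&${\bf 5}=(0,0)_+\oplus(\frac12,\frac12)_a$&$J,J\pm1$\\[1mm]
&${\bf 1}=(0,0)_-$&$J$\\[1mm]
$q\bar q$ with recoil&singlets only&\\
$N\geq3$&none&\\
\end{tabular}
\end{ruledtabular}
\label{t1}
\end{table}

The plan of the proof is as follows. At fixed $J$ the operator $\vec L^2$ becomes a constant finite matrix, whereas $Q_5^a$ depends on the directions $\vec n_i$. An $L$--multiplet would give one and the same representation of these matrices for a continuum of directions. This is an algebraic condition, so it must also hold for complex directions. When these are sent to infinity the chiralities turn into spin--raising operators, and the condition can be solved. Three quarks without recoil need an extra step, because their momenta are coplanar.

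We begin with the transformation between the two bases. Given the states $\Psi_M$ of a hadron of spin $J$, introduce an auxiliary spin $\vec j$ of magnitude $J$ and form the scalar
\begin{equation}
\Psi=\frac{1}{\sqrt{2J+1}}\sum_M(-1)^{J-M}|J,-M\rangle\otimes\Psi_M .
\label{Psi}
\end{equation}
Then $\vec L\Psi=-(\vec j+\vec S)\Psi$. Since $\vec L$ commutes with $\vec j+\vec S$,
\begin{equation}
\vec L^2\Psi=\Lambda\Psi,\qquad \Lambda=(\vec j+\vec S)^2 .
\label{Lam}
\end{equation}
At given momenta, and for a given basis state of colour and glue, $\Psi$ is a vector in the space $F$ of the auxiliary spin, the $N$ spins, and the $N$ isospins. Both $\Lambda$ and the charges (\ref{Q}) are matrices on $F$.

The chiral basis of $F$ is labelled by $j_z=\kappa$ and the chiralities $h_i=\chi_i=\pm1$, with the isospins of the left-- and right--handed particles coupled separately. Its overlap with the $LS$ basis is
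\begin{eqnarray}
\langle LmS\alpha|\kappa\chi_1\ldots\chi_N\rangle&=&\sum_{\mu,m_i}C^{Lm}_{J\kappa S\mu}\langle S\mu\alpha|m_1\ldots m_N\rangle\nonumber\\
&\times&\prod_i D^{(1/2)}_{m_i,\chi_i/2}(\vec n_i),
\label{U}
\end{eqnarray}
where $\alpha$ labels the intermediate spin couplings. This step is the usual helicity technique \cite{JW}. For a pure $q\bar q$ pair one can take $\vec n_1=\vec n_2=\hat z$, and rotational invariance sets $m=0$. Then $C^{L0}_{J,-\mu\,S\mu}=\pm\sqrt{(2L+1)/(2J+1)}\,C^{J\mu}_{L0S\mu}$ reproduces the coefficients of Ref.~\cite{GN}.

Now take an $L$--multiplet and let $\cal M$ be the space of the functions (\ref{Psi}) built from its members of spin $J$. On $\cal M$ the operators $\vec L^2,Q^a,Q_5^a$ are constant Hermitian matrices $\ell,q^a,q_5^a$. Evaluation in a given sector, at given momenta, colour, and glue, defines a linear map $T:{\cal M}\to F$. For almost all momenta it obeys
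\begin{equation}
\Lambda T=T\ell,\quad Q^aT=Tq^a,\quad Q_5^a(n)T=Tq_5^a,
\label{T}
\end{equation}
where $n=(\vec n_1,\ldots,\vec n_N)$. The Pauli principle and colour neutrality only restrict the wave functions further, and we do not need to impose them.

Call a sector {\it generic} if the glue recoils or if $N\geq4$. In such a sector a set of measure zero in $(S^2)^N$ carries no probability. This is evident with recoil. For $N\geq4$ without recoil, the momenta span three dimensions almost everywhere. Any infinitesimal change of the directions can then be compensated in $\sum_i\vec p_i=0$ by a change of the moduli, so the map from momenta to directions has full rank almost everywhere.

Call the sector {\it planar} if $N=3$ and there is no recoil. Solvability of Eq.~(\ref{T}) is unchanged by a common rotation of the $\vec n_i$, since $\Lambda$ commutes with $\vec j+\vec S$. We can therefore put the three vectors in the $xy$ plane, and measure then refers to their azimuths.

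Statement (i) thus follows from a claim about matrices: {\it for $N\geq3$ and any Hermitian $\ell,q^a,q_5^a$, Eq.~(\ref{T}) has only the solution $T=0$ for almost all $n$.}

Suppose that nonzero solutions exist on a set of positive measure. A set of Hermitian matrices is completely reducible, so we may assume that $\cal M$ is irreducible. The kernel of a solution is an invariant subspace, hence every nonzero solution is injective. In particular, $\ell,q^a,q_5^a$ inherit the commutation relations of $\Lambda,Q^a,Q_5^a$.

Equation (\ref{T}) is a homogeneous linear system for $T$. It has a nonzero solution precisely when all its maximal minors vanish. The minors are analytic functions of the directions, so they vanish identically once they vanish on a set of positive measure. Let each $\vec n_i$ run over the great circle orthogonal to an axis $\vec u_i$. Then
\begin{equation}
h_i=z_i\nu_i+z_i^{-1}\nu_i^\dagger,\qquad \nu_i=|\vec u_i\rangle\langle-\vec u_i|,
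\label{h}
\end{equation}
where $|z_i|=1$ and $|\pm\vec u_i\rangle$ are the spin states along $\vec u_i$. In a generic sector the axes are arbitrary. In the planar sector $\vec u_i=\hat z$ and $\nu_i=\sigma_i^+=|\up\rangle\langle\dn|$. The minors are Laurent polynomials in the $z_i$ which vanish for $|z_i|=1$, and hence everywhere. Therefore an injective solution exists for all complex $z_i\neq0$. Note that $h_i^2=1$ still holds.

We shall use this in the following way. Restrict $T$ to a nonzero $\ell$--invariant subspace of $\cal M$, normalise the restriction to unit norm, and send some of the $z_i$ to infinity. Along a subsequence the restriction converges to a map $T^0\neq0$ with $\Lambda T^0=T^0\ell$.

We always take $\vec u_1=\hat z$. Define $\vec K=\vec j+\sum_{i\geq2}\vec s_i$ and $K^+=K_x+iK_y$. For a vector with the first spin up,
\begin{equation}
\Lambda\,|\up\rangle\phi=|\up\rangle\left(\vec K^2+K_z+\tfrac34\right)\phi+|\dn\rangle K^+\phi .
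\label{act}
\end{equation}
If $\sigma_1^+T^0=0$, then also $\sigma_1^+\Lambda T^0=\sigma_1^+T^0\ell=0$, and Eq.~(\ref{act}) gives
\begin{equation}
K^+T^0=0 .
\label{hw}
\end{equation}
On such vectors $K_z\geq0$ and $\Lambda=(K_z+\frac12)(K_z+\frac32)$. Hence $T^0$ maps a state with a given $L$ to a vector with
\begin{equation}
K_z=L-\tfrac12 .
\label{wt}
\end{equation}

Consider first a generic sector with $N\geq3$. Take the whole of $\cal M$ and choose $\vec u_2=-\vec u_3=\hat x$. Let $(z_1,z_2,z_3)=(w^3,w^2,w)$ with $w\to\infty$, keeping the other $z_i$ fixed. Dividing the last equation in (\ref{T}) by $z_1$ gives $\sigma_1^+T^0=0$, so Eqs.~(\ref{hw}) and (\ref{wt}) apply.

To reach the subleading terms we remove the first particle with the isospin matrices $\Pi^{ba}=\delta^{ba}-\frac13\tau_1^b\tau_1^a$. With repeated indices summed and $k\neq1$,
\begin{equation}
\Pi^{ba}\tau_1^a=0,\quad
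\tau_k^b\Pi^{ba}\tau_k^a=3-\tfrac13(\vec\tau_1\cdot\vec\tau_k)^2=\tfrac83P_{1k},
\label{Pi}
\end{equation}
where $P_{1k}$ projects the pair $(1k)$ on isospin 1. Equation (\ref{T}) then gives the exact relation
\begin{equation}
\sum_{k\geq2}\Pi^{ba}\tau_k^ah_kT=2\,\Pi^{ba}Tq_5^a .
\label{exact}
\end{equation}
Dividing it by $z_2$ yields $\Pi^{ba}\tau_2^a\nu_2T^0=0$ in the limit. If instead we multiply it by $h_2$, use $h_2^2=1$, and divide by $z_2z_3$, we get $\Pi^{ba}\tau_3^a\nu_2\nu_3T^0=0$. By Eq.~(\ref{Pi}),
\begin{equation}
P_{12}\,\nu_2T^0=0,\qquad P_{13}\,\nu_2\nu_3T^0=0 .
\end{equation}
Thus $\nu_2\nu_3T^0$ is antisymmetric in the isospins of both pairs $(12)$ and $(13)$. Three doublets have no totally antisymmetric state, so $\nu_2\nu_3T^0=0$.

Take a state of definite $L$ whose image $\psi$ under $T^0$ is nonzero, and display the spins 2 and 3:
\begin{equation}
\psi=|\up\up\rangle a+|\up\dn\rangle b+|\dn\up\rangle b'+|\dn\dn\rangle c .
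\end{equation}
The condition $\nu_2\nu_3\psi=0$ reads $a+b-b'-c=0$. By Eq.~(\ref{wt}), the vectors $a$, $b-b'$, and $c$ belong to three different eigenvalues of $K_z-s_{2z}-s_{3z}$. Hence $a=c=0$ and $b=b'$. The $|\up\up\rangle$ component of $K^+\psi=0$ now gives $b+b'=0$, so $\psi=0$. This contradiction proves the claim for generic sectors.

Next let $N=2$ with recoil, or let the sector be planar. Take all $\vec u_i=\hat z$. We show that $\cal M$ contains no state of isospin $N/2$. Otherwise, restrict $T$ to the subspace with $I_3=N/2$. With $Q_5^\pm=Q_5^1\pm iQ_5^2$, on vectors with $I_3=N/2$ one has
\begin{eqnarray}
A&\equiv&2Q_5^3=\sum_ih_i,\nonumber\\
B&\equiv&A\Lambda A-Q_5^+\Lambda Q_5^-=\sum_{i\neq k}h_i\Lambda h_k .
\end{eqnarray}
By Eq.~(\ref{T}), $AT$ and $BT$ equal $T$ times constant matrices acting within this subspace.

Send $z_1\to\infty$ with the other $z_i$ fixed. The equation for $A$ gives $\sigma_1^+T^0=0$, and thus $K^+T^0=0$. The equation for $B$ then gives $\sigma_1^+\Lambda h'T^0=0$, where $h'=\sum_{k\geq2}h_k$. By Eq.~(\ref{act}) this means $K^+h'T^0=0$. Therefore
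\begin{equation}
0=[K^+,h']\,T^0=\sum_{k\geq2}z_k^{-1}\sigma_k^z\,T^0 .
\end{equation}
The matrix on the right is invertible for $N=2$, and also for $N=3$ if we choose $z_2^2\neq z_3^2$. Hence $T^0=0$, which is impossible.

For $N=2$ only isoscalars are left. Since $Q_5^a$ maps an isoscalar to an isovector, it must annihilate them. This proves statement (ii).

In the planar sector we are left with $I=1/2$. Restrict $T$ to $I_3=1/2$, and let $T_i$ be its component in which the $i$th particle has isospin down. There are no states with $I_3=3/2$ in $\cal M$, so $Q^+T=Q_5^+T=0$, that is,
\begin{equation}
\sum_iT_i=0,\qquad\sum_ih_iT_i=0 .
\label{sum}
\end{equation}
The equation for $Q_5^3$ reads
\begin{equation}
(h_1+h_2+h_3-2h_i)T_i=2T_iq_5^3 .
\label{q3}
\end{equation}
For $i=1$ we can eliminate $h_1$ by means of Eq.~(\ref{sum}):
\begin{equation}
h_2T_3+h_3T_2=-2T_1q_5^3 .
\label{elim}
\end{equation}

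Again send $z_1\to\infty$ at fixed $z_2^2\neq z_3^2$. Equation (\ref{q3}) gives $\sigma_1^+T_i^0=0$, so Eqs.~(\ref{hw}) and (\ref{wt}) hold for each $T_i^0$. Let $L_*$ be the largest $L$ on which $T^0$ does not vanish. Choose a state $v$ with $L=L_*$ for which the vectors $\psi_i=T_i^0v$ are not all zero, and apply the limit of Eq.~(\ref{elim}) to $v$. The right--hand side has no component with $K_z=L_*+\frac12$, and it is annihilated by $K^+$. For the left--hand side these two facts give
\begin{eqnarray}
z_2\sigma_2^+\psi_3+z_3\sigma_3^+\psi_2&=&0,\label{r1}\\
z_2^{-1}\sigma_2^z\psi_3+z_3^{-1}\sigma_3^z\psi_2&=&0.\label{r2}
\end{eqnarray}
Acting with $K^+$ on Eq.~(\ref{r2}) we get $z_2^{-1}\sigma_2^+\psi_3+z_3^{-1}\sigma_3^+\psi_2=0$. Together with Eq.~(\ref{r1}) this implies $\sigma_2^+\psi_3=\sigma_3^+\psi_2=0$.

Equation (\ref{r2}) now says that $z_3\psi_3=-z_2\psi_2$. Both vectors are nonzero, since otherwise $\psi_1=-\psi_2-\psi_3$ would vanish too. Hence $\psi_2$ has all three spins up, and $K^+\psi_2=0$ forces $j_z=J$. By Eq.~(\ref{wt}), $L_*=J+\frac32$. Thus $\cal M$ must contain a state with the largest possible $L$.

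To exclude this state, return to real and pairwise distinct $\vec n_i$, and let $\phi_i=T_iv$ there. Represent the auxiliary spin by $2J\geq1$ symmetrised spinor indices. A vector with $L=J+\frac32$ is then a totally symmetric spinor of rank $r=2J+3\geq4$, and $h_i$ acts on its $i$th index.

The spinor $h_2\phi_2+h_3\phi_3$ is symmetric in the indices 1 and 4. By Eq.~(\ref{sum}), so is $h_1\phi_1$. Hence $\vec\sigma\cdot\vec n_1$ gives the same result on the first and on the fourth index of $\phi_1$, and by symmetry on every index. The same holds for $\vec\sigma\cdot\vec n_i$ and $\phi_i$ with $i=2,3$. It follows that
\begin{equation}
\phi_i=\alpha_i|\vec n_i\rangle^{\otimes r}+\beta_i|-\vec n_i\rangle^{\otimes r},
\end{equation}
and Eq.~(\ref{sum}) becomes
\begin{equation}
\sum_i\alpha_i|\vec n_i\rangle^{\otimes r}=\sum_i\beta_i|-\vec n_i\rangle^{\otimes r}=0 .
\end{equation}
For $r\geq2$ the $r$th powers of three pairwise nonproportional spinors are linearly independent. So all $\phi_i$ vanish, although $T$ is injective. This completes the proof of the claim, and of statement (i).

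A pure $q\bar q$ pair escapes the argument because it has no variable angle\footnote{The same is true of a back--to--back pair attached to an excited string which carries angular momentum but no momentum. We do not list the multiplets for that case.}. For $J\geq1$ each radial function comes with 16 spin--isospin states, forming the chiral representations in Table~\ref{t1} \cite{GN}. The states with parity $(-1)^{J+1}$ have $L=J$. For each isospin there are two states with parity $(-1)^J$, one with equal and one with opposite chiralities. Equation (\ref{U}) gives, as in Ref.~\cite{GN},
\begin{eqnarray}
|{\rm eq}\rangle&=&\sqrt{\tfrac{J+1}{2J+1}}\,|L=J-1\rangle+\sqrt{\tfrac{J}{2J+1}}\,|L=J+1\rangle,\nonumber\\
|{\rm op}\rangle&=&\sqrt{\tfrac{J}{2J+1}}\,|L=J-1\rangle-\sqrt{\tfrac{J+1}{2J+1}}\,|L=J+1\rangle.\nonumber
\end{eqnarray}
The only off--diagonal element of $\vec L^2$ is therefore
\begin{equation}
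\langle{\rm eq}|\vec L^2|{\rm op}\rangle=-2\sqrt{J(J+1)} .
\end{equation}
For $I=1$ it connects both $(0,1)$ and $(1,0)$ with $(\frac12,\frac12)_b$. For $I=0$ it connects $(0,0)_+$ with $(\frac12,\frac12)_a$.

The 16 states thus split into blocks of dimensions 10, 5, and 1. Each block is irreducible, because it consists of inequivalent chiral representations linked by $\vec L^2$. Any invariant subspace is a sum of such blocks, each with a common radial function. For $J=0$ only the two $(\frac12,\frac12)$ representations exist, and their members are pure ${}^1S_0$ or ${}^3P_0$ states. This proves statement (iii).

The $U(1)_A$ charge connects $(\frac12,\frac12)_a$ with $(\frac12,\frac12)_b$ \cite{Rev}, and so merges ${\bf 10}$ and ${\bf 5}$ into a 15--plet. For $J=1$ it contains two $\rho$'s, two $\omega$'s, $a_1$, $b_1$, and $h_1$, while $f_1$ is left alone. This is the content of the $SU(4)$ multiplets of Ref.~\cite{SU4}. Thus chirally symmetric $q\bar q$ mesons with $J\geq1$ can all be given a definite $L$, but only if the waves $L=J-1,J,J+1$ are degenerate within such enlarged multiplets. For baryons no finite enlargement helps.

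Chiral restoration can only be approximate, so it matters that statement (i) is stable. Take $d$ orthonormal functions $\Psi_k$ of the form (\ref{Psi}), with spin $J$, in one sector with $N\geq3$. Let $\cal P$ project on their span. The failure of this span to be an $L$--multiplet is measured by
\begin{equation}
\delta^2=\sum_X\sum_{k=1}^d\|(1-{\cal P})X\Psi_k\|^2,\quad X=\Lambda,Q^a,Q_5^a .
\end{equation}
Let $\varrho(n)$ be the probability density of the directions, averaged over $k$. It is taken with respect to the normalised uniform measure $\mu$ on $(S^2)^N$, or on the relative azimuths in the planar sector. Then
\begin{equation}
\varrho\leq C\quad\Longrightarrow\quad\delta\geq\delta_0(N,J,d,C)>0 .
\label{gap}
\end{equation}

To see this, let $x$ be the set of Hermitian $d\times d$ matrices $x_X={\cal P}X{\cal P}$. Their norms are bounded in terms of $N$ and $J$. Using the Hilbert--Schmidt norm, define
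\begin{equation}
f(n,x)=\min_{\|T\|=1}\sum_X\|X(n)T-Tx_X\|^2 .
\end{equation}
This function is continuous, and $\delta^2\geq d\int f\varrho\,d\mu$. If Eq.~(\ref{gap}) failed, there would be a sequence with $\varrho\leq C$, $\delta\to0$, and $x\to x_*$. Along it $f(n,x)\to f(n,x_*)$ uniformly in $n$. By the claim proved above, $f(n,x_*)>0$ almost everywhere. Choose $\eta>0$ such that the set where $f(n,x_*)<\eta$ has measure at most $1/(2C)$. Then $\int f(n,x_*)\varrho\,d\mu\geq\eta/2$ along the whole sequence, which contradicts $\delta\to0$.

The constant $\delta_0$ depends neither on the Hamiltonian nor on the radial excitation. At fixed $J$ and $d$, chiral symmetry and $L$ can therefore both become exact high in the spectrum only if the angular distribution of the quarks becomes singular. The argument gives no numerical value for $\delta_0$ and no uniformity as $J\to\infty$.

Explicit bounds can be obtained in particular channels. Consider a $\Delta$ with $J=3/2$, made of three quarks without recoil. At given momenta and $I_3$ there is a single vector in $F$ with $L=0$. It has $S=3/2$, so in this state $\langle h_ih_k\rangle=\vec n_i\cdot\vec n_k/3$. The projector on $(\frac32,0)\oplus(0,\frac32)$ is $\frac14(1+\sum_{i<k}h_ih_k)$, and its expectation value is
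\begin{equation}
W=\frac14-\frac1{12}(\cos\theta_1+\cos\theta_2+\cos\theta_3),
\end{equation}
where $\theta_i$ are the angles of the triangle formed by the momenta. The sum of the cosines lies between $1$ and $3/2$, so $1/8\leq W\leq1/6$. The remaining weight $1-W$ belongs to $(1,\frac12)\oplus(\frac12,1)$. The Schwarz inequality, applied at each point, bounds the $S$--wave probability for any wave function:
\begin{eqnarray}
{\rm Prob}(L=0)\leq\tfrac16&\quad{\rm in}\quad&(\tfrac32,0)\oplus(0,\tfrac32),\nonumber\\
{\rm Prob}(L=0)\leq\tfrac78&\quad{\rm in}\quad&(1,\tfrac12)\oplus(\tfrac12,1).
\end{eqnarray}
These are baryon counterparts of the $S$--wave weights $2/3$ and $1/3$ of the two $\rho$ mesons in Ref.~\cite{GN}.

We conclude that a rotationally invariant Hamiltonian which conserves both the charges (\ref{Q}) and $\vec L^2$ has no finitely degenerate baryon or multiquark level. Its finitely degenerate mesons cannot have any four--quark admixture and, apart from chiral singlets, any $q\bar qg$ admixture. The obstruction resembles that of Coleman and Mandula \cite{CM}, in that an extra conserved quantity would restrict the angles between momenta. Here, however, neither boost invariance nor a scattering matrix is used, and only the square of $\vec L$ is assumed to be conserved.

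These results do not decide whether chiral symmetry is restored in the physical spectrum. Nor do they forbid a single member of a chiral multiplet to have a definite $L$. They show that no finite set of $SU(6)\times O(3)$ multiplets, and no finitely degenerate baryonic level of an $n+L$ spectrum, can be closed under the chiral charges, however well the masses of opposite parities agree. A chirally symmetric string model of baryons with such finitely degenerate levels has to mix different $L$.

\begin{thebibliography}{99}
\bibitem{Bugg} D. V. Bugg, Phys. Rep. {\bf 397}, 257 (2004).
\bibitem{Crede} V. Crede, arXiv:2608.00191.
\bibitem{CG} T. D. Cohen and L. Ya. Glozman, Phys. Rev. D {\bf 65}, 016006 (2001).
\bibitem{Rev} L. Ya. Glozman, Phys. Rep. {\bf 444}, 1 (2007).
\bibitem{SV} M. Shifman and A. Vainshtein, Phys. Rev. D {\bf 77}, 034002 (2008) [arXiv:0710.0863].
\bibitem{DGL} M. Denissenya, L. Ya. Glozman, and C. B. Lang, Phys. Rev. D {\bf 89}, 077502 (2014); {\bf 91}, 034505 (2015).
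\bibitem{SU4} L. Ya. Glozman, Eur. Phys. J. A {\bf 51}, 27 (2015); L. Ya. Glozman and M. Pak, arXiv:1504.02323.
\bibitem{GN} L. Ya. Glozman and A. V. Nefediev, Phys. Rev. D {\bf 76}, 096004 (2007) [arXiv:0704.2673].
\bibitem{GR} M. G\'omez-Rocha, arXiv:1204.5362.
\bibitem{GLL} L. Ya. Glozman, C. B. Lang, and M. Limmer, Phys. Rev. Lett. {\bf 103}, 121601 (2009); C. Rohrhofer, M. Pak, and L. Ya. Glozman, arXiv:1603.04665.
\bibitem{NRS} A. V. Nefediev, J. E. F. T. Ribeiro, and A. P. Szczepaniak, JETP Lett. {\bf 87}, 271 (2008).
\bibitem{Bic} P. Bicudo, M. Cardoso, T. Van Cauteren, and F. J. Llanes-Estrada, Phys. Rev. Lett. {\bf 103}, 092003 (2009) [arXiv:0902.3613].
\bibitem{GN2} L. Ya. Glozman and A. V. Nefediev, arXiv:0801.4343.
\bibitem{JW} M. Jacob and G. C. Wick, Ann. Phys. (N.Y.) {\bf 7}, 404 (1959); S. M. Berman and M. Jacob, Phys. Rev. {\bf 139}, B1023 (1965); for a recent three--body treatment see C. Chevalier and V. Mathieu, arXiv:2503.15146.
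\bibitem{CM} S. Coleman and J. Mandula, Phys. Rev. {\bf 159}, 1251 (1967).
\end{thebibliography}

\end{document}
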